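# A half-page proof that a simple compact Lie group has at most *n* irreducible representations of degree at most *n*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Larsen and Manack proved that a simple compact Lie group has at most $n$ irreducible representations of degree at most $n$, and determined when equality holds. Their proof uses zeta-function estimates, the classification of root systems and a computer search. We deduce the full theorem from Weyl's dimension formula and the inequality $\prod(1+x_i)\ge 1+\sum x_i$. The same counting argument gives the sharp bound $n$ for restricted representations in odd characteristic.

## 1. Introduction

A compact Lie group is *simple* if it is connected, has finite center, and is simple modulo its center. Let $R_n(G)$ be the number of isomorphism classes of irreducible complex representations of $G$ of degree at most $n$.

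**Theorem 1** (Guralnick–Larsen–Manack [GLM, Theorem 1]). *If $G$ is a simple compact Lie group and $n$ is a positive integer, then $R_n(G)\le n$. Equality holds if and only if $n=1$, or $G=\mathrm{SU}(2)$, or $G=\mathrm{SU}(3)$ and $n=3$.*

### Previous work

Wallach proved $R_n(G)\le 7n$, as reported in [GLM]. The only proof of Theorem 1 that I know in the literature is the original one. It bounds the Witten zeta function of $G$ by a product of Riemann zeta values and estimates this product type by type, using two tables of machine-computed values. It then settles eight root systems by exhaustive machine search. For $A_2$ the search runs up to degree about $3\cdot10^7$.

Later, for a different purpose, Goldstein, Guralnick and Stong [GGS, Theorem 1.1] found the least degree of an irreducible representation whose highest weight has coefficient sum $t$. In type $A_r$ it is $\binom{r+t}{r}$. Their proof, in the arXiv version, first reduces by log-concavity to multiples of fundamental weights. It then compares these using injections between sets of roots, constructed case by case for the classical types and by computer for the exceptional types. Inequality (2) below can be extracted from their theorem, and I do not claim its statement as new.

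### What is new

The proof given here rests on two observations.

1. Grouping the factors of Weyl's formula by height gives the lower bound $\binom{r+t}{r}$ in one line, for all types and all weights at once.
2. The same binomial coefficient is exactly the number of dominant weights with coefficient sum at most $t$.

These give $R_n(G)\le n$ immediately, and the equality cases can be read off from the same line. No analysis, convexity, division into Lie types or machine computation is needed.

**Section 2 is the entire proof.** It uses only textbook facts, and nothing from [GLM] or [GGS]. The last two sections are supplements. Section 3 gives a short version of the large-rank theorem of [GLM]. Section 4 applies the second observation in positive characteristic, where it improves the bounds $n^{3.8}$ and $n^{2.5}$ of Guralnick, Larsen and Tiep [GLT] to $n$.

## 2. Proof of Theorem 1

### Notation and standard facts

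Let $G$ have rank $r$, simple coroots $\alpha_1^\vee,\dots,\alpha_r^\vee$ and fundamental weights $\varpi_1,\dots,\varpi_r$. Its Dynkin diagram is a connected graph on $\{1,\dots,r\}$.

The irreducible representations $V(\lambda)$ of the universal cover of $G$ are indexed by the dominant weights $\lambda=\sum a_i\varpi_i$, with $a_i\in\mathbb Z_{\ge0}$. Those of $G$ are the ones that factor through $G$. If every $V(\varpi_i)$ factors through $G$, then $G$ is simply connected. Put $|\lambda|=\sum a_i$, and put $a(S)=\sum_{i\in S}a_i$ for a set $S$ of vertices.

Weyl's dimension formula [H, §24.3] reads

$$
\dim V(\lambda)=\prod_{\beta}\Bigl(1+\frac{m_1a_1+\dots+m_ra_r}{m_1+\dots+m_r}\Bigr), \tag{1}
$$

where $\beta=\sum m_i\alpha_i^\vee$ runs over the positive coroots. Every factor is at least $1$.

As in [GLM], we use the standard fact that $\sum_{i\in S}\alpha_i^\vee$ is a coroot whenever $S$ is nonempty and connected [B, VI, §1, Prop. 19, Cor. 3]. (Build $S$ one adjacent vertex at a time. Each new simple coroot has negative inner product with the sum so far, so adding it gives a coroot.)

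### The inequality

For $1\le k\le r$, let $\mathcal C_k$ be the family of connected sets of $k$ vertices. The diagram is connected, so every vertex lies in a member of $\mathcal C_k$. Hence $\sum_{S\in\mathcal C_k}a(S)\ge|\lambda|$. Keeping only the factors of (1) that come from connected sets, we get

$$
\dim V(\lambda)\ \ge\ \prod_{k=1}^r\prod_{S\in\mathcal C_k}\Bigl(1+\frac{a(S)}k\Bigr)
\ \ge\ \prod_{k=1}^r\Bigl(1+\frac{|\lambda|}k\Bigr)
\ =\ \binom{r+|\lambda|}{r}. \tag{2}
$$

The second step uses $\prod(1+x_S)\ge1+\sum x_S$ for $x_S\ge0$. It is therefore strict if $a(S)>0$ for two different members $S$ of the same $\mathcal C_k$.

Let $t$ be the largest value of $|\lambda|$ among the irreducible representations of $G$ of degree at most $n$. It is finite by (2). There are exactly $\binom{r+t}{r}$ tuples of $r$ nonnegative integers with sum at most $t$. So, by (2),

$$
R_n(G)\ \le\ \binom{r+t}{r}\ \le\ n. \tag{3}
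$$

### The equality cases

Suppose $R_n(G)=n>1$. By (3), we have $t\ge1$, and every $V(\lambda)$ with $|\lambda|\le t$ is a representation of $G$ of degree at most $n=\binom{r+t}{r}$. So $G$ is simply connected, and both inequalities in (2) are equalities for every $\lambda$ with $|\lambda|=t$.

- If $r\ge3$, some vertex $j$ has two neighbours, so it lies in two members of $\mathcal C_2$. Then (2) is strict for $\lambda=t\varpi_j$, a contradiction.
- If $r=2$ and $t\ge2$, take $\lambda=(t-1)\varpi_1+\varpi_2$. Both members of $\mathcal C_1$ have $a(S)>0$, so (2) is strict, a contradiction.
- If $r=2$ and $t=1$, then $n=3$. A positive coroot other than $\alpha_1^\vee$, $\alpha_2^\vee$, $\alpha_1^\vee+\alpha_2^\vee$ would make the first inequality in (2) strict for $\varpi_1$ or $\varpi_2$. So the root system is $A_2$ and $G=\mathrm{SU}(3)$.
- If $r=1$, then $G=\mathrm{SU}(2)$.

Conversely, every $G$ has the trivial representation, $\mathrm{SU}(2)$ has an irreducible representation of every degree, and $\mathrm{SU}(3)$ has two of degree $3$. ∎

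## 3. Supplement: large rank

Let $\zeta_G(s)=\sum_V(\dim V)^{-s}$, summed over the irreducible representations of $G$. The companion of Theorem 1 in [GLM] is the following.

**Theorem 2** ([GLM, Theorem 2]). *For fixed $s>0$, we have $\zeta_G(s)\to1$ along any sequence of pairwise non-isomorphic simple compact Lie groups $G$.*

The use of the arithmetic–geometric mean inequality below is the idea of [GLM]. Working with connected sets only serves to treat all types together.

*Proof.* There are finitely many groups of each rank, so $r\to\infty$, and we may assume $s\log r\ge2$. The factor $1+a(S)/|S|$ is the arithmetic mean of the numbers $1+a_i$, $i\in S$. Replacing it by their geometric mean in the first inequality of (2) gives

$$
\dim V(\lambda)\ge\prod_{i=1}^r(1+a_i)^{v_i},\qquad v_i=\sum_{\substack{S\text{ connected}\\ i\in S}}\frac1{|S|}.
$$

Each vertex lies in a connected set of every size up to $r$, so $v_i\ge\log r$. Summing over $\lambda$ gives $\zeta_G(s)\le\prod_i\zeta(sv_i)$, where $\zeta$ is the Riemann zeta function.

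A Dynkin diagram is a tree with at most three leaves. Let $\ell_i$ be the number of vertices on a shortest path from $i$ to a leaf. Then $i$ is the midpoint of a path with $2\ell_i-1$ vertices. So for each $k\le\ell_i$ it lies in at least $k$ connected sets of size $k$, and hence $v_i\ge\ell_i$.

Moreover, $i$ is the $\ell_i$-th vertex of one of the at most six directed paths from one leaf to another. So each value of $\ell_i$ occurs at most six times, and

$$
0\le\log\zeta_G(s)\le6\sum_{\ell\ge1}\log\zeta\bigl(s\max(\ell,\log r)\bigr).
$$

We have $\log\zeta(x)=O(2^{-x})$ for $x\ge2$, and $\max(\ell,\log r)\ge(\ell+\log r)/2$. The right side is therefore $O_s(2^{-(s\log r)/2})$, which tends to $0$. ∎

## 4. Supplement: positive characteristic

Let $\mathcal G$ be a simply connected simple algebraic group of rank $r$ over an algebraically closed field of characteristic $p>0$. The irreducible module $L(\lambda)$ of highest weight $\lambda=\sum a_i\varpi_i$ is *restricted* if all $a_i<p$. Let $R^{\mathrm{res}}_n(\mathcal G)$ be the number of restricted irreducible modules of dimension at most $n$.

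Guralnick, Larsen and Tiep [GLT, Theorem 1.1(i)] proved $R_n^{\mathrm{res}}(\mathcal G)\le n$ for $p=2$. For odd $p$ they obtained $n^{3.8}$ in type $A$ and $n^{2.5}$ in the other types. These are the best general bounds I know of.

**Theorem 3.** *For every odd $p$ and every $n\ge1$, we have $R_n^{\mathrm{res}}(\mathcal G)\le n$.*

This is sharp for $\mathrm{SL}_2$ and $n\le p$. Weyl's formula does not give $\dim L(\lambda)$, so we first show that the bound (2) holds even when weight multiplicities are ignored. The proof is a standard leading-term argument, of the kind used in the theory of Newton–Okounkov bodies.

**Lemma 4.** *The set $\Pi(\lambda)$ of distinct weights of the complex representation $V(\lambda)$ has at least $\binom{r+|\lambda|}{r}$ elements.*

*Proof.* Let $W$ be the Weyl group, acting on the real span $\mathbb R^r$ of the weights. An integral weight $\mu$ lies in $\Pi(\lambda)$ if and only if $\lambda-w\mu$ is a nonnegative integer combination of simple roots for every $w\in W$ [H, §21.3]. Hence
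$$\Pi(\lambda)+\Pi(\lambda')\subseteq\Pi(\lambda+\lambda').$$
Let $F(\lambda)$ be the real span of the functions $x\mapsto e^{\mu\cdot x}$ on $\mathbb R^r$, for $\mu\in\Pi(\lambda)$. Then $\dim F(\lambda)\le|\Pi(\lambda)|$ and $F(\lambda)F(\lambda')\subseteq F(\lambda+\lambda')$.

The differences of elements of $\Pi(\varpi_i)$ span a nonzero $W$-invariant subspace. This subspace is all of $\mathbb R^r$, because $W$ acts irreducibly [H, §10.4]. So the first-order Taylor polynomials $1+\mu\cdot x$, for $\mu\in\Pi(\varpi_i)$, span all polynomials of degree at most $1$.

Call the lowest nonzero homogeneous part of the Taylor series at $0$ the *initial form* of a function. We have shown that each $F(\varpi_i)$ contains functions with initial forms $1,x_1,\dots,x_r$. Initial forms multiply, and $\lambda$ is a sum of $|\lambda|$ fundamental weights. So each of the $\binom{r+|\lambda|}{r}$ monomials of degree at most $|\lambda|$ is the initial form of a function in $F(\lambda)$. Functions whose initial forms are distinct monomials are linearly independent. ∎

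*Proof of Theorem 3.* Suppose first that $\mathcal G$ is not of type $G_2$ with $p=3$. For odd $p$ outside this case, Premet's theorem [P] (see also [GLT, Theorem 2.1]) states that every restricted module $L(\lambda)$ has weight set $\Pi(\lambda)$. By Lemma 4, $\dim L(\lambda)\ge\binom{r+|\lambda|}{r}$. Let $t$ be the largest value of $|\lambda|$ among the restricted irreducible modules of dimension at most $n$. Exactly as in (3),
$$R_n^{\mathrm{res}}(\mathcal G)\le\binom{r+t}{r}\le n.$$

For $G_2$ with $p=3$ there are nine restricted weights. Their $W$-orbits have sizes $1$ (once), $6$ (four times) and $12$ (four times). Since $\dim L(\lambda)\ge|W\lambda|$, the number $R_n^{\mathrm{res}}(\mathcal G)$ is $1$ for $n<6$, at most $5$ for $6\le n<12$, and at most $9$ for $n\ge12$. ∎
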